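\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\etal}{\textit{et~al.}}
\newcommand{\dyadic}{\operatorname{dyadic}}

\title{Dynamic Point Location\\ with Constant-Time Local Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider point location among disjoint fat regions that change by \emph{local updates}, in which a region is exchanged for a nearby one of comparable size. L\"offler, Simons and Strash achieved $O(\log\log n)$ time per local update in the plane, with $O(\log n)$ query time, and asked whether constant update time is possible. We prove that it is, in every fixed dimension $d$. For constant fatness and similarity parameters our results are as follows.
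\begin{itemize}
\item A set of $n$ disjoint convex fat regions inside a cube in $\R^d$ can be stored in $O(n)$ space so that queries and insertions take $O(\log n)$ time, and deletions and local updates take $O(1)$ time (Theorem~\ref{thm:main}).
\item The same bounds hold for non-convex regions that are visible from a constant number of large interior cubes. The regions may overlap outside these cubes (Theorem~\ref{thm:guarded}).
\end{itemize}
All bounds are deterministic and worst-case. They hold on a word RAM, independently of the word size, and on a real-valued pointer machine with the rounding operation that L\"offler \etal\ use to align quadtree cells. We do not obtain them without rounding.
\end{abstract}

\section{Introduction}

A dynamic point location structure stores a changing collection of regions and reports the region that contains a query point. For connected planar subdivisions, a long series of improvements, including~\cite{CJ,ABG}, led to Nekrich's structure with $O(\log n)$ time for both queries and updates~\cite{Nekrich}. When the regions model moving objects or imprecise points, however, an update usually changes a region only a little. The old region then tells us where the new one belongs, and one can hope to avoid a search altogether.

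L\"offler, Simons and Strash~\cite{LSS} formalized this with the notion of a local update. For disjoint intervals on the line they obtained $O(\log n)$ queries and $O(1)$ local updates. For disjoint convex fat regions in the plane they obtained $O(\log n)$ queries and $O(\log\log n)$ local updates. Their paper closes by asking whether the planar bound can be made constant too.

To our knowledge the $O(\log\log n)$ bound has not been improved. Khramtcova and L\"offler~\cite{KL} handle overlapping intervals of constant ply with $O(\log n/\log\log n)$ local updates. Van der Hoog and L\"offler~\cite{HL} treat approximate queries among overlapping balls and cubes, and van der Hoog, Khramtcova and L\"offler~\cite{HKL} study the underlying dynamic quadtrees. Constant update time was known earlier for fat axis-parallel boxes with integer coordinates, by a result of Iacono and Langerman~\cite{IL}. Their query time is logarithmic in the size of the universe, so it is $O(w)$ for $w$-bit coordinates and is not bounded in terms of $n$.

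In this paper we achieve $O(1)$ worst-case local updates with $O(\log n)$ queries and linear space, in any fixed dimension. Two tools may be useful elsewhere. One is a compressed quadtree in which we can step from any cell to an adjacent one in constant time. The other is a marked-ancestor structure for quadtrees with constant worst-case updates.

We work on the machine assumed in the main text of~\cite{LSS}: a real-valued pointer machine that can find the smallest dyadic interval containing two numbers. We never multiply real numbers and need no more precision than the input has, so the result also holds on a word RAM (Appendix~\ref{sec:model}). The appendices of~\cite{LSS} propose a way to dispense with rounding, and we make no such claim for our structure. That setting is delicate. De Berg, Conradi, van der Hoog and Rotenberg~\cite{BCHR} recently showed that quadtrees compressed to smallest bounding squares, the rule suggested in~\cite{LSS}, need $\Omega(n)$ amortized time per insertion.

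\subsection{Problem description}

The dimension $d$ is fixed, and all regions lie in a bounding cube, which we take to be $[0,1)^d$. Distances $\|\cdot\|$ and diameters $|\cdot|$ are measured in the maximum norm. A region $R$ is \emph{$\beta$-thick} if it contains an axis-parallel cube of side at least $|R|/\beta$. We call such a cube a \emph{guard} of $R$. Two regions are \emph{$\rho$-similar} if $|R\cup R'|\le\rho\min\{|R|,|R'|\}$. The Euclidean definitions of~\cite{LSS} imply ours after multiplying $\beta$ and $\rho$ by $\sqrt d$. Each region is given with a guard and a constant-time test for membership of a point.

\begin{problem}
Maintain a set of $n$ disjoint convex $\beta$-thick regions under the following operations:
\begin{itemize}
\item query: report the region, if any, that contains a given point $q$;
\item insertion of a new region, and deletion of a region given by a pointer;
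\item local update: given a pointer to $R$, replace $R$ by a $\rho$-similar region $R'$.
\end{itemize}
\end{problem}

We treat $\beta$ as a constant. The parameter $\rho$ may vary from one update to the next.

\subsection{Solution outline}

We keep the plan of~\cite{LSS}. Every region marks a few quadtree cells of about its own size, in colors that record a direction. A query inspects the lowest marked ancestor of each color. The $\log\log n$ term in~\cite{LSS} is the cost of changing a mark in the structure of Alstrup, Husfeldt and Rauhe~\cite{AHR}.

Our starting point is that the ancestors of a quadtree cell have sizes that are distinct powers of two. The \emph{sum} of the sizes of the marked ancestors is therefore a bit vector that lists them all. We store these sums in pieces, so that a mark contributes to $O(1)$ pieces and a query assembles $O(\log n)$ of them. Most of the work goes into keeping this arrangement valid, in constant worst-case time, while the tree grows.

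A local update must also find its new cells. The balance conditions of~\cite{LSS,HKL} apply within each uncompressed part of the quadtree. An aligned part can touch the boundary of a much larger cell, and a small region can cross that boundary. We therefore give a quadtree that supports such steps directly. Section~\ref{sec:tools} develops both tools, and Section~\ref{sec:regions} applies them.

\section{Tools}\label{sec:tools}

In this section the structures only grow. Obsolete parts are removed by rebuilding in Section~\ref{sec:updates}.

\subsection{Preliminaries}\label{sec:prelim}

\paragraph{Cells.}
A \emph{scale} is a number $2^{-i}$ with $i\ge0$ an integer. For a scale $s$, a \emph{cell} of size $s$ is a cube $\prod_{i=1}^d[j_is,(j_i+1)s)\subseteq[0,1)^d$ with integers $j_i$. Any two cells are nested or disjoint. We write $c(U)$ for the lowest corner of a cell $U$, and $C_s(x)$ for the cell of size $s$ that contains the point $x$. The $2^d$ cells of half the size inside $U$ are its \emph{quadrants}. Two distinct cells of equal size are \emph{neighbors} if their closures meet. The \emph{join} $U\vee U'$ is the smallest cell containing $U$ and $U'$. These objects can all be computed in constant time (Appendix~\ref{sec:model}).

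\paragraph{Quadtrees.}
A \emph{(compressed) quadtree} $T$ is a finite set of cells, called \emph{nodes}, that contains the root $[0,1)^d$ and is closed under joins. Inclusion makes $T$ a tree in which a node has at most one child in each quadrant. A node counts as its own ancestor. The \emph{host} of a cell or point is the smallest node that contains it.

Given the host $H\ne U$ of a cell $U$, we can add $U$ to $T$ in constant time. Consider the quadrant of $H$ that contains $U$. If it holds no child of $H$, then $U$ becomes a leaf. If it holds a child $X\subset U$, then $U$ subdivides the edge above $X$. Otherwise it holds a child $X$ disjoint from $U$; we subdivide the edge with $U\vee X$ and attach $U$ as a leaf. Adding a leaf or subdividing an edge is an \emph{elementary insertion}.

\paragraph{The tour.}
Fix an order of the quadrants. The \emph{tour} of $T$ is the linked list that has, in depth-first order, an opening and a closing \emph{token} for every node. A node $X$ \emph{spans} its own two tokens and all tokens between them. Thus $X$ spans a token of $D$ if and only if $D\subseteq X$. An elementary insertion adds two tokens at known places.

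Every point or cell has a position in the tour; for a cell this is where its opening token would go. One join suffices to compare this position with a token. The last token at or before the position reveals the host. It is $X$ if this token opens $X$, and the parent of $X$ if it closes $X$. By the next lemma we can therefore find any host in logarithmic time.

\begin{lemma}[from \cite{Fleischer,Brodal}]\label{lem:finger}
A sorted list of $m$ elements can be kept on a pointer machine in $O(m)$ space, with searches in $O(\log m)$ and insertions next to a given element in $O(1)$ worst-case time.
\end{lemma}

\paragraph{List labeling.}
We also use the following weak form of Willard's theorem; see also~\cite{BFGKM}.

\begin{lemma}[from \cite{Willard}]\label{lem:label}
A list that grows by insertions to at most $m$ elements can be kept in order in an array of $O(m)$ slots, deterministically, in $\log^{O(1)}m$ worst-case time per insertion. Space and initialization time are $m\log^{O(1)}m$.
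\end{lemma}

The lemma holds on a pointer machine, since a RAM with $O(\log m)$-bit words can be simulated there with polylogarithmic overhead.

\subsection{New tools}

\paragraph{Walking in a compressed quadtree.}
We maintain a growing set of cells, called \emph{seeds}, and a quadtree that contains them. As in a balanced quadtree~\cite{BEG}, we surround the seeds with extra nodes. Each seed will need them at only $O(1)$ scales. For cells $u,v$ put
\[
\delta(u,v)=\max\{|u|,\,|v|,\,\|c(u)-c(v)\|\}.
\]
This function satisfies the triangle inequality.

The first seed is the root, and its only scale is $1$. Every later seed $u$ receives a \emph{partner}: an earlier seed $v$ such that $\delta(u,v)\le20\,\delta(u,v')$ for all earlier seeds $v'$. Let $U$ be the smallest cell that contains $u$ and has size at least $\delta(u,v)$. The \emph{scales of $u$} are
\begin{enumerate}
\item[(i)] the size $|u|$;
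\item[(ii)] every scale $s$ with $|u|\le s\le|U|\le400s$;
\item[(iii)] the size $|U\vee U'|$, for every neighbor $U'$ that shares a facet with $U$.
\end{enumerate}
If the facet in (iii) lies in the hyperplane $x_i=h$, then $|U\vee U'|$ is the unique scale $s$ for which $h$ is an odd multiple of $s/2$.

For each of its scales $s$, the seed $u$ \emph{generates} all cells $G$ of size $s$ with $\|c(G)-c(u)\|\le7s$. The quadtree $T$ consists of the generated cells and their pairwise joins. We call $(u,v,U)$ the \emph{witness} of $G$, except that in case (i), and for the root, the witness is $(u,u,u)$. Every witness $(u,v,U)$ of a cell $G$ satisfies
\begin{equation}\label{eq:witness}
\delta(u,v)\le|U|<2\delta(u,v)\qquad\text{and}\qquad|U|\le400|G|.
\end{equation}

For a point $x\in[0,1)^d$ and a scale $s$, let $V_s(x)$ be the set of seeds $u$ with $|u|\le s$ and $\|c(u)-x\|\le4s$. These sets grow with $s$. The \emph{shifted cubes} of size $s$ are the half-open cubes of the grid of side $s$, translated by $s/2$ in every coordinate. We say that $x$ is \emph{busy} at scale $s$ if $V_s(x)$ contains a seed of size $s$, or two seeds whose corners lie in different shifted cubes of size $s$. Because of the root, every point is busy at scale $1$.

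The next two lemmas show that $T$ is complete near $x$ at busy scales, and has few nodes near $x$ between them.

\begin{lemma}\label{lem:busy}
If $x$ is busy at scale $s$, then $C_s(x)$ and all its neighbors are nodes.
\end{lemma}
\begin{proof}
The corners of these cells are within $2s$ of $x$. So it suffices to find a seed $u$ with $\|c(u)-x\|\le5s$ that has $s$ among its scales. If $V_s(x)$ contains a seed of size $s$, we take that seed.

Otherwise the corners of $V_s(x)$ occupy two shifted cubes. For each of the two, consider the earliest seed of size at most $s$ whose corner lies in it. Both corners are within $5s$ of $x$. Let $u$ be the later of these two seeds, and let $v$ and $U$ be as in its construction. Then $\delta(u,v)\le20\cdot10s$, so $|U|\le400s$. If $s\le|U|$, then $s$ is a scale of $u$ by (ii).

Suppose that $s>|U|$. Then $v$ is an earlier seed of size at most $s$, so by the choice of $u$ the corners $c(u)$ and $c(v)$ lie in different shifted cubes. Hence in some coordinate $i$ there is an odd multiple $h$ of $s/2$ with
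\[
\min\{c(u)_i,c(v)_i\}<h\le\max\{c(u)_i,c(v)_i\}.
\]
Now $h$ is a multiple of $|U|$, and $|c(u)_i-c(v)_i|\le|U|$. The $i$th side of $U$ is therefore $[h-|U|,h)$ or $[h,h+|U|)$, and $s$ is a scale of $u$ by (iii).
\end{proof}

\begin{lemma}\label{lem:quiet}
Let $s_0\le s_1$ be scales, and suppose that $x$ is not busy at any scale in $[s_0,s_1)$. Then there are $O(1)$ nodes $D$ with $s_0\le|D|\le s_1$ and $\|c(D)-x\|\le2|D|$.
\end{lemma}
\begin{proof}
Write $V_s=V_s(x)$. There are $O(1)$ such nodes of each size, so we may restrict attention to those with $512|D|<s_1$, and assume that there is one. Each of them is the join of two generated cells, possibly equal. Let $G\subseteq D$ be a generated cell with witness $(u,v,U)$. Then $\|c(u)-x\|\le10|D|$, and $\delta(u,v)\le400|D|$ by~\eqref{eq:witness}. So $u,v\in V_{512|D|}$. Let $t$ be the smallest scale in $[s_0,s_1)$ with $V_t\ne\emptyset$. We have just seen that $t$ exists and that $|D|\ge t/512$.

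We claim that $V_s=V_{s/2}$ whenever $4t\le s<s_1$. Take $u_0\in V_t$; its corner is within $s$ of $x$. As $x$ is not busy at scale $s$, every seed of $V_s$ has size at most $s/2$ and has its corner in the same shifted cube as $c(u_0)$. That corner is within $2s$ of $x$, so the seed lies in $V_{s/2}$. This proves the claim.

All the witnesses above therefore have $u,v\in V_{2t}$. It follows that $|U|\le16t$ and that $U$ lies within distance $24t$ of $x$. If $|G|>64t$, then $G$ comes from rule (iii), so for some $i$ the interval $[x_i-24t,x_i+24t]$ contains an odd multiple of $|G|/2$. This is a multiple of $64t$, and the interval contains at most one of those. Hence at most $d$ sizes $|G|>64t$ occur. Since $\|c(G)-x\|\le7|G|+8t$, only $O(1)$ cells $G$ have these sizes.

The remaining cells $G$ lie within distance $O(t)$ of $x$, so they are covered by $O(1)$ cells of size $\min\{64t,1\}$. Every $D$ with $|D|>64t$ is thus the join of two members of a fixed family of $O(1)$ cells. The other nodes have $t/512\le|D|\le64t$, which leaves $O(1)$ sizes.
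\end{proof}

\begin{lemma}\label{lem:walk}
Given any cell $X$ and its host, we can do each of the following in $O(1)$ worst-case time:
\begin{enumerate}
\item[(a)] find the host of a neighbor of $X$, of a quadrant of $X$, or of the cell of size $2|X|$ that contains $X$;
\item[(b)] make $X$ a seed, using $O(1)$ elementary insertions.
\end{enumerate}
\end{lemma}
\begin{proof}
We store three things besides the tree.

First, every node has \emph{links} to those of its neighbors that are nodes.

Second, every node $D$ has a \emph{representative} $r(D)$, the seed whose addition created it. Since $D$ contains a cell generated by $r(D)$, we have $\delta(D,r(D))\le8|D|$.

Third, for each of the $2d$ facet directions $f$, we partition $T$ into subtrees called \emph{$f$-components}. A node is in the component of its parent if their $f$-facets lie in the same hyperplane. Each node points to a record for its component, and the record points to the highest node of the component. An elementary insertion never splits or merges components. Indeed, the $f$-facets at the two ends of an edge share a hyperplane if and only if the $f$-facet of a subdividing node shares one with both. So the new node starts a component or joins one, possibly as its highest node, in $O(1)$ time.

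\emph{Part (a).} The host of a quadrant is the host of $X$ or one of its children. The host of the larger cell is the host of $X$ or its parent. For a neighbor $X'$, we climb from the host of $X$ until the current node, or a node linked to it, contains $X'$. From there we descend to the host of $X'$.

Let $x=c(X)$, and let $s_1\ge|X|$ be the smallest scale at which $x$ is busy. The cell $X'$ lies in $C_{s_1}(x)$ or in a neighbor of it. By Lemma~\ref{lem:busy}, the climb stops at $C_{s_1}(x)$ at the latest. Every node $D$ on the walk contains $X$ or $X'$, so $\|c(D)-x\|\le2|D|$. By Lemma~\ref{lem:quiet}, the walk has constant length.

\emph{Part (b).} Write $u=X$, and assume that $u$ is not yet a seed. Let $v^*$ be a seed that minimizes $\delta(u,v^*)$, and let $\delta^*$ be the minimum. A node $D\supseteq u$ satisfies $\delta^*\le\delta(u,r(D))\le9|D|$. Consequently,
\begin{equation}\label{eq:near}
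\text{the host of any cell $Y\supseteq u$ with $|Y|=O(\delta^*)$ is $O(1)$ edges above the host of $u$.}
\end{equation}

To find a partner, we explore all nodes within a fixed number of edges and links from the host of $u$. Among their representatives we choose the seed $v$ that minimizes $\delta(u,v)$. To see that this works, let $s$ be the scale in $[\delta^*,2\delta^*)$. The cell $Y$ of size $s$ containing $v^*$ is $C_s(c(u))$ or a neighbor of it. By~\eqref{eq:near} and part (a), its host is $O(1)$ steps away. Since $Y$ contains the node $v^*$, that host or one of its children is a node $D\subseteq Y$. Then $\delta(u,r(D))\le2s+8s\le20\delta^*$, as required.

Now $|U|\le40\delta^*$. So~\eqref{eq:near} gives the host $H$ of $U$, and the host of $C_s(c(u))$ for every scale $s$ of type (i) or (ii). For type (iii), let $J=U\vee U'$, where $U'$ lies across the $f$-facet of $U$. A cell containing $U$ has its $f$-facet in the same hyperplane as that of $U$ exactly when it is smaller than $J$. Hence the host of $J$ is $H$ if $|H|\ge|J|$. Otherwise it is the parent of the highest node in the $f$-component of $H$. From these hosts, $O(1)$ neighbor steps give the hosts of all cells generated by $u$.

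We add these cells one at a time. A host computed earlier is corrected by descending through the $O(1)$ new nodes. For every new node we find the hosts of its neighbors as in (a), and set the links in both directions. These walks still have constant length, because all old nodes and links are present and only $O(1)$ nodes have been added.
\end{proof}

\paragraph{Marked ancestors.}
Let $T$ be any quadtree that grows from the root, by elementary insertions of unmarked nodes, to at most $N\ge4$ nodes. The bound $N$ is known in advance. Nodes may be marked and unmarked at any time. The \emph{mask} of a node $D$ is
\[
\mu(D)=\sum_{X\supseteq D,\ X\text{ marked}}|X|.
\]
If $\mu(D)>0$, its lowest nonzero binary digit is the size of the lowest marked ancestor of $D$.

Give the opening token of a marked node $X$ weight $|X|$ and its closing token weight $-|X|$. All other tokens have weight zero. Then $\mu(D)$ is the prefix sum of the tour up to and including the opening token of $D$. We will obtain it from the prefix sum at a nearby special token, called a \emph{splitter}, and a short range sum. We begin with the range sums.

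\begin{lemma}\label{lem:range}
Let $a\ge1$ be a constant integer. In linear space we can support token insertions and weight changes in $O(1)$ worst-case time, and compute in $O(\log N)$ time the weight of any range of $O(\log^{a+1}N)$ consecutive tokens, given its ends.
\end{lemma}
\begin{proof}
Let $\lambda=\lceil\log_2N\rceil$. The items of level $0$ are the tokens. For $0\le j<a$, the list of items of level $j$ is divided into blocks of at most $\lambda$ consecutive items, and these blocks are the items of level $j+1$. Every item stores its total weight and, below level $a$, its block. A weight change affects $a+1$ items.

A new item has weight zero and enters the block of its predecessor. If that block overflows, its last item moves to the front of the next block. If the next block is full or does not exist, we first create an empty block in between and insert it at the next level. A move changes $O(a)$ stored weights, so an insertion takes $O(a^2)$ time. Full blocks remain full, and no two consecutive blocks are both non-full. Hence $m$ consecutive items meet $O(1+m/\lambda)$ blocks.

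The given range therefore meets $O(\log N)$ items of level $a$. We add up their weights. At each end of the range we then subtract the excess, by scanning one block per level.
\end{proof}

Let $p=2\lceil\log_2N\rceil^a$, for a large constant $a$ to be fixed below. Time is divided into \emph{rounds} of $p$ token insertions. In each round we run one background \emph{job}, which creates at most one splitter. The job consists of $O(p)$ constant-time steps, and each insertion executes $O(1)$ of them. Other operations may occur between any two steps. We keep the following data.

\begin{itemize}
\item \emph{Runs.} The tour is divided into runs of consecutive tokens, and every token points to its run. A new token joins the run of its predecessor. Every run has an \emph{entry}, which is a splitter at or before its first token. Runs of equal length are grouped, and the nonempty groups form a sorted list. This gives a longest run in $O(1)$ time and supports changing a length by one in $O(1)$ time.

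\item \emph{The skeleton.} This is a set $K\subseteq T$, closed under joins, that contains the root and the node of every splitter. It gains at most two nodes per round. Using Lemma~\ref{lem:label}, we keep the tokens of $K$ in tour order in $O(N/p)$ slots. The slots are the leaves of a static balanced binary tree $\Lambda$.

\item \emph{Bundles.} These are disjoint sets of nodes of $T$, and each member points to its bundle. A bundle $B$ has a \emph{base} in $K$ and stores the total size $W(B)$ of its marked members. A new leaf belongs to no bundle. A node that subdivides an edge joins the bundle of its child, if the child has one.

\item \emph{Owners.} As in an interval tree~\cite{Edelsbrunner}, a bundle is \emph{owned} by the lowest common ancestor in $\Lambda$ of the two slots of its base, and it points to this owner. Each vertex $y$ of $\Lambda$ stores the sum $M_y$ of $W(B)$ over the bundles that it owns. It also stores an \emph{anchor}, a point that lies in all their bases.
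\end{itemize}

The bases of the bundles owned by $y$ are nested, because each has one token below the left child of $y$ and one below the right child. This makes the anchor easy to maintain. Suppose that $y$ acquires a bundle whose base misses the anchor. That base contains none of the other bases, so it lies inside all of them, and its corner can serve as the new anchor. When $y$ loses a bundle, the anchor stays. Thus it takes $O(1)$ time to change a mark, to move a node to another bundle, or to move a bundle to a known new owner.

Two invariants hold at all times.
\begin{enumerate}
\item[(I1)] Every member of a bundle contains the base of that bundle.
\item[(I2)] If $D$ is the node of a splitter, then every ancestor of $D$ is in a bundle whose base contains $D$.
\end{enumerate}

\begin{lemma}\label{lem:splitter}
The prefix sum at a splitter can be computed in $O(\log N)$ time.
\end{lemma}
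\begin{proof}
Let $D$ be the node of the splitter. It suffices to compute $\mu(D)$, and to subtract $|D|$ if the splitter is the closing token of a marked node.

By (I2), every marked ancestor of $D$ is counted in $M_y$ for some $y$ that owns a base containing $D$. This base spans the opening token of $D$. So $y$ is one of the $O(\log N)$ ancestors in $\Lambda$ of the slot of that token.

Fix such an ancestor $y$ with $M_y>0$. By (I1), all nodes counted in $M_y$ contain the anchor of $y$, and so their sizes are distinct powers of two. Let $\sigma$ be the size of the smallest cell containing both $D$ and the anchor. A counted node contains $D$ if and only if its size is at least $\sigma$. The contribution of $y$ to $\mu(D)$ is therefore $M_y$ rounded down to a multiple of $\sigma$.
\end{proof}

Between jobs the structure is \emph{clean}, which means the following. The entry of each run is its first token. There is exactly one bundle for each $A\in K$; it has base $A$ and consists of the nodes whose largest skeleton subcell is $A$. These nodes form the path from $A$ up to, but excluding, the next skeleton node. A clean structure satisfies (I1) and (I2). Initially there is one run, the only splitter is the opening token of the root, and $K$ contains only the root.

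The job shortens a longest run. Serving the largest bucket at regular intervals is a technique of Levcopoulos and Overmars~\cite{LO} and of Dietz and Sleator~\cite{DS}, who also combine it with list labeling. Our additional task is to repair the bundles in time proportional to the piece that is cut off.

\begin{lemma}\label{lem:job}
Suppose that the structure is clean at the start of a round and that a given run has more than $2p$ tokens. A job of $O(p)$ steps can move $2p$ tokens from its front into a new run and leave the structure clean, preserving (I1) and (I2) throughout.
\end{lemma}
\begin{proof}
Let $z'$ be the first token of the run and $D'\in K$ its node. The job has four stages.

\emph{Cutting.} We create a run with entry $z'$ and move $2p$ tokens into it, one at a time. Let $z$ be the first token left in the old run, and let $D$ be its node. The entry of the old run remains $z'$ for now. Throughout the round the new run has at most $3p$ tokens. This has the following consequence.
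\begin{equation}\label{eq:few}
\text{At most $3p+1$ nodes contain exactly one of $D$ and $D'$.}
\end{equation}
Indeed, such a node spans exactly one of $z'$ and $z$, so one of its own tokens lies in the range from $z'$ to $z$.

\emph{Extending the skeleton.} We climb from $D$ to its lowest ancestor $L$ that is in a bundle. The nodes passed on the way contain no skeleton node, so there are $O(p)$ of them by~\eqref{eq:few}. Let $B$ be the bundle of $L$ and $A$ its base. The set $K\cup\{L,D\}$ is closed under joins. For $X\in K$ inside $L$, we have $D\vee X=L\vee X=L$. For every other $X\in K$, we have $D\vee X=L\vee X=A\vee X$.

We add $L$ and $D$ to $K$, and insert their at most four new tokens into the slots. For each token we run the algorithm of Lemma~\ref{lem:label} on a private copy, which has its own search tree for finding the place of the token. We then apply the changes to $\Lambda$. Tokens that move left are processed from left to right, then tokens that move right are processed from right to left, and finally the new token is placed. The slots are thus always in tour order. For each move we first compute the new owner of the one affected bundle, in $O(\log N)$ steps. We then change the slot and the owner in a single step. All this takes $\log^{O(1)}N$ steps, with an exponent that does not depend on $a$. We choose $a$ so that this is $O(p)$, and so that the private copy has size and initialization time $O(N)$.

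\emph{Repairing the bundles.} A \emph{sweep from} $X\in K$ creates a bundle with base $X$. It moves $X$ into this bundle, and then repeatedly moves the current parent of the last moved node, stopping before the next skeleton node. A node inserted on this path in the meantime either inherits the new bundle from its child or is reached later by the sweep.

If $L\ne A$, the path $B$ must be divided into a lower part, strictly inside $L$, and an upper part, starting at $L$. All its nodes contain the same old skeleton nodes as $A$. There are two cases.
\begin{itemize}
\item If $D'\subseteq A$, the nodes of the lower part contain $D'$ but not $D$. We sweep from $A$. Then we change the base of $B$ to $L$, together with its owner.
\item If $D'\not\subseteq A$, the nodes of the upper part contain $D$ but not $D'$. We sweep from $L$.
\end{itemize}
If $L\ne D$, we also sweep from $D$, through nodes that contain $D$ but not $D'$. By~\eqref{eq:few}, every sweep takes $O(p)$ steps.

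Every step preserves (I1). For a node that was already in a bundle, the base either stays the same or grows from $A$ to $L$. Hence (I2) is preserved for the old splitters. An elementary insertion preserves both invariants too, because a subdividing node contains the same old skeleton nodes as its child.

\emph{Finishing.} The bundles are now as in a clean structure. We declare $z$ a splitter and make it the entry of its run.
\end{proof}

At the start of each round we select a longest run. If it has more than $2p$ tokens, we apply Lemma~\ref{lem:job} to it. Otherwise the job does nothing.

\begin{lemma}\label{lem:runs}
Every run has $O(p\log N)$ tokens at all times.
\end{lemma}
\begin{proof}
Let $\Phi=\sum_i2^{\ell_i/(2p)}$, where the $\ell_i$ are the lengths of the runs. Let $Z$ be the largest term at the start of a round. By convexity, inserting $j\le p$ tokens into an existing run raises its term by at most $(\sqrt2-1)Zj/p$. The insertions of the round thus add at most $(\sqrt2-1)Z<Z/2$ to the existing terms. If a run is cut, its term is halved, which saves at least $Z/2$, and the new run contributes at most $2^{3/2}$. If no run is cut, then $Z\le2$. In both cases $\Phi$ grows by less than $3$. So $\Phi=O(N)$ and $\ell_i=O(p\log N)$ at the end of every round. Within a round, lengths exceed this bound by $O(p)$ at most.
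\end{proof}

\begin{lemma}\label{lem:marked}
After $O(N)$ initialization, and in $O(N)$ space, we can support elementary insertions, marking and unmarking in $O(1)$ worst-case time, and find the lowest marked ancestor of a node in $O(\log N)$ worst-case time.
\end{lemma}
\begin{proof}
An insertion does $O(1)$ work of its own and $O(1)$ steps of the job. Changing a mark changes two token weights, at most one sum $W(B)$, and at most one sum $M_y$.

For a query at $D$, take the entry of the run that contains the opening token of $D$. By Lemma~\ref{lem:runs} it is $O(p\log N)$ tokens away, even during a job. Lemmas~\ref{lem:range} and~\ref{lem:splitter} then give $\mu(D)$. If it is nonzero, we extract its lowest nonzero binary digit $s$ and find the node $C_s(c(D))$ by Lemma~\ref{lem:finger}.
\end{proof}

\section{The \texorpdfstring{$d$}{d}-Dimensional Case}\label{sec:regions}

\subsection{Definition of the data structure}

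Let $R$ have a guard of side $g$. The \emph{core} of $R$ is the cell $Q$ that contains the center of the guard and has $g/4<|Q|\le g/2$. Then $Q\subseteq R$ and $|R|<4\beta|Q|$. Our \emph{colors} are the $O(1)$ integer vectors in
\[
E=\{e\in\Z^d:\|e\|\le\lceil4\beta\rceil\}.
\]
For each $e\in E$, the region $R$ marks the translated cell $Q-|Q|e$ with color $e$ and a pointer to $R$, provided that this cell lies in the root. A cell and a color determine the core, so no two regions give the same color to the same cell.

All marked cells are seeds of the quadtree $T$ of Lemma~\ref{lem:walk}. On $T$ we keep the search tree of Lemma~\ref{lem:finger} and, for each color, the structure of Lemma~\ref{lem:marked}. Every region points to the nodes that it marks. These include its core, which has color $0$.

The next lemma is our version of the blocking argument of~\cite{LSS}. Using integer offsets in place of their wedges makes it immediate in any dimension.

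\begin{lemma}\label{lem:block}
If $q\in R$, then for some $e\in E$ the smallest cell of color $e$ that contains $q$ is marked by $R$ in that color.
\end{lemma}
\begin{proof}
Let $Q$ be the core of $R$ and $s=|Q|$. Since $|R|<4\beta s$, there is an $e\in E$ with $C_s(q)+se=Q$. So $R$ marks $C_s(q)$ with color $e$, and $q+se\in Q$. Suppose that a region $R'$ marks $C_t(q)$ with color $e$, where $t\le s$. Then $q+te$ lies in the core of $R'$. It also lies on the segment from $q$ to $q+se$, which is contained in $R$. Hence $R'=R$.
\end{proof}

\subsection{Handling queries}

We find the host of $q$. For each color we find the lowest ancestor of the host that has this color, and test whether the corresponding region contains $q$. This is correct by Lemma~\ref{lem:block}, and it takes $O(\log N)$ time.

\subsection{Handling updates}\label{sec:updates}

\paragraph{Deletions and insertions.}
To delete a region we remove its marks, in $O(1)$ time. Its seeds stay in $T$. To insert a region we find the host of its core by Lemma~\ref{lem:finger}. Starting there, we visit the cells to be marked by neighbor steps, make each a seed, and mark it. By Lemmas~\ref{lem:walk} and~\ref{lem:marked}, everything after the initial search takes $O(1)$ time.

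\paragraph{Local updates.}
Suppose that $R$ is replaced by a $\rho$-similar region $R'$, and let $Q$ and $Q'$ be their cores. Let $t$ be the smallest scale that is at least $|R\cup R'|$. The cells of size $t$ that contain $Q$ and $Q'$ are equal or neighbors, and $t<8\beta\rho\min\{|Q|,|Q'|\}$. We start at the node $Q$, go up to size $t$, make at most one neighbor step, and go down to $Q'$. By Lemma~\ref{lem:walk}(a) this finds the host of $Q'$ in $O(1+\log\rho)$ time, without creating any nodes. We then delete $R$ and insert $R'$ with no search.

\paragraph{Rebuilding.}
Each update adds $O(1)$ nodes. To keep $N=O(n)$ we use global rebuilding~\cite{Overmars}. Some care is needed, since we cannot afford a logarithmic search for each region.

A replacement structure is always under construction in the background. When a rebuild starts, let $m$ be the number of regions plus $4$. Inductively, the current structure has size $O(m)$. We initialize a new structure with capacity $N=O(m)$. We then scan the current tour and list, in the order of their opening tokens, the cells that were marked when the rebuild started. To make this possible, each node keeps a time-stamped history of its marks, which costs $O(1)$ time and space per update.

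We add the listed cells to the new structure in this order and mark them. Their hosts are found with a cursor in the new tour. From the opening token of the previous cell, the cursor advances to the position of the next one, which reveals its host (Section~\ref{sec:prelim}). The cursor passes each token at most once, so the work up to this point is $O(m)$. Finally we replay the updates that arrived since the rebuild started, within their original time bounds. We then switch to the new structure and start the next rebuild, which also frees the old structure. A region keeps separate pointers into the two structures.

Every update performs background work equal to a large constant times its own time bound. It thereby pays for its own replay and reduces the remaining work by a large constant. The rebuild thus ends within $m/4$ updates. The new structure is discarded after at most $5m/16$ further updates. So it receives fewer than $m$ updates in all, a capacity of $O(m)$ suffices, and $n+4=\Theta(m)$ for as long as it exists.

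We have proved our main result.

\begin{theorem}\label{thm:main}
Fix $d$ and $\beta$. There is a deterministic data structure of size $O(n)$ for $n$ disjoint convex $\beta$-thick regions in $[0,1)^d$ with the following worst-case times: $O(\log n)$ for a point location query or an insertion, $O(1)$ for a deletion, and $O(1+\log\rho)$ for a $\rho$-similar local update. It runs on a real-valued pointer machine with dyadic rounding, and on a word RAM if each coordinate fits in $O(1)$ words.
\end{theorem}

\subsection{Non-convex and overlapping regions}

The proof used little of convexity and disjointness. Call a region $R$ \emph{$\beta$-guarded} if it is given with at most $\beta$ guards, each of side at least $|R|/\beta$, such that for every $q\in R$ the convex hull of $q$ and some guard lies in $R$.

\begin{theorem}\label{thm:guarded}
The bounds of Theorem~\ref{thm:main} hold for $\beta$-guarded regions, provided that no region meets a guard of another region. The regions may otherwise overlap, and a query reports all regions that contain the query point.
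\end{theorem}
\begin{proof}
Take one core in every guard, and mark cells for each core as before. Different regions have disjoint cores, so a cell and a color still determine at most one region. In Lemma~\ref{lem:block}, let $Q$ be the core in a guard whose convex hull with $q$ lies in $R$. The segment from $q$ to $q+se$ lies in $R$, so it meets no core of another region. The lemma therefore holds for every region containing $q$, and the query finds them all. All cores of $R$ have size $\Theta(|R|)$ and lie in $R$. An update thus reaches all of them from any one in $O(1)$ steps of Lemma~\ref{lem:walk}(a).
\end{proof}

\section{Discussion}

With rounding, local updates to disjoint convex fat regions take constant time in every fixed dimension, as they do on the line. On a pointer machine the query time is optimal as well, since a query must be able to reach any of $n$ records from $O(1)$ entry points.

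Three questions are left open by this paper. The first is the exact complexity without rounding. Lemma~\ref{lem:splitter} uses rounding to discard many marks in one step, so a quadtree that avoids rounding, such as that of~\cite{BCHR}, would not be enough to carry our method over. The second is the dependence on $\beta$. Our constants are polynomial in $\beta$ for fixed $d$, whereas the planar bounds of~\cite{LSS} are linear in $\beta$. The third is whether constant update time is possible for arbitrary fat regions of bounded ply. There a large region may cover the cores of many small ones, and the lowest mark of a color no longer identifies it.

\appendix
\section{Model of Computation}\label{sec:model}

A record of our pointer machine holds $O(1)$ pointers and real numbers. Numbers can be compared, added, subtracted and halved. For $0\le x<y$, the \emph{dyadic rounding} operation $\dyadic(x,y)$ returns the smallest interval $[j2^k,(j+1)2^k)$, with $j,k\in\Z$, that contains both numbers. This is the operation assumed for aligning quadtrees in~\cite[Appendix~A]{LSS}. It gives everything else we need in constant time.
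\begin{itemize}
\item The largest power of two that is at most $x>0$ is half the length of $\dyadic(0,x)$.
\item Let $s$ be a power of two and $x\ge s$. Exactly one of $\dyadic(x-s/2,x)$ and $\dyadic(x,x+s/2)$ has length $s$. Its left end is $x$ rounded down to a multiple of $s$. For $0\le x<s$ the rounded value is $0$. Applied to each coordinate, this gives $C_s(x)$.
\item The size of $U\vee U'$ is the maximum of $|U|$, $|U'|$, and the lengths of the intervals returned for the coordinates in which $c(U)$ and $c(U')$ differ. A point is treated as a cell of size zero.
\item The mask $\mu(D)$ is a multiple of $|D|$. If it is positive, its lowest nonzero binary digit is half the length of $\dyadic(\mu(D)-|D|,\mu(D))$.
\end{itemize}

Apart from the input and from counters of $O(\log n)$ bits, every stored number has absolute value $O(1)$ and is a multiple of the size of the smallest core inserted so far. For the sums this holds because $W(B)$ and $M_y$ are sums of distinct scales, and the weight of a block is the difference of two such sums.

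On a word RAM with $w=\Omega(\log n)$, suppose that query points and guards have fixed-point coordinates of $O(w)$ bits. Then all our numbers fit in $O(1)$ words. The operation $\dyadic$ amounts to finding the most significant bit of an exclusive or, which takes constant time~\cite{FW}. All stated bounds carry over, with space counted in words and no dependence on $w$.

\end{document}
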